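\documentclass[aps,notitlepage,nofootinbib,twocolumn,10pt,pra]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\def\rmd{\mathrm{d}}
\def\Mcore{M_{\mathrm{core}}}
\def\wmax{w_{\mathrm{max}}}

\begin{document}

\title{Timelike shocks in the effective collapse of stars of arbitrary mass: an analytical framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the shock that follows the bounce in marginally bound dust collapse, within an effective model inspired by Loop Quantum Gravity (LQG). The shock is fixed by continuity of the induced metric and of the dust time. Numerical work has indicated that it is timelike only for stars of Planckian mass. We show that this restriction does not hold in general. For a class of inhomogeneous profiles, we prove that a unique shock emerges from the first shell crossing and exists for all later times. Its maximal speed relative to the dust lies between $\nu/40$ and $\nu$, where $\nu^3=3G\Mcore/(8\zeta)$, $\zeta$ is the quantum length, and $\Mcore$ is the mass that bounces within a time $4\zeta$ of the center. The total mass $M_0$ does not enter these bounds. For Gaussian, parabolic and similar density profiles at fixed compactness, the maximal speed decreases as $M_0^{-1/6}$. Such macroscopic stars therefore produce a shock that is timelike throughout its history, and no anti-trapped region forms. We also prove that the shock absorbs the whole star and settles at the bounce radius, and we obtain the late-time rates.
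\end{abstract}
\maketitle

\section{Introduction}
In effective models of gravitational collapse inspired by Loop Quantum Gravity (LQG), each shell of dust bounces when the mean density inside it becomes Planckian \cite{KSW,HKSW,GLSW}. The central singularity disappears, but shells that bounce at different times run into each other. The resulting shell-crossing singularities are a general feature of inhomogeneous stars \cite{FHW,FGR}, so the fate of a star depends on how spacetime is continued beyond them.

One possible continuation is a weak solution containing a shock. Such solutions depend on the variables in which the equations are written \cite{Nolan,Fazzini1}. Liu and Qu \cite{LQ} removed this ambiguity by demanding a continuous induced metric in Painlev\'e--Gullstrand (PG) coordinates, as Husain and Mehmood did in the classical theory \cite{HM}. They evolved a nearly homogeneous star numerically and found a shock that collects the stellar mass and approaches the bounce radius. It stayed timelike only for total masses $M_0\lesssim 2.645$, in units $G=1$ and with quantum length $\zeta=0.5$. They concluded that a physical shock requires a Planckian mass, and that evaporation or tunneling must be invoked for larger black holes.

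Later work has sought to avoid superluminal motion by changing the junction. Fazzini and Mehmood \cite{FM} traced it to the continuity of the PG time. Sahlmann and Zhang \cite{SZ} derived the motion of an isolated dust shell from an action and again found spacelike segments, while Qu and Zhang \cite{QZ} constructed gauges adapted to an isolated shell. Timelike motion for all masses was obtained from Israel-type conditions with a discontinuous dust time \cite{Fazzini2,BF} (see also \cite{BF2}). The closest of these results is that of Bobula and Fazzini \cite{BF}, who place a thin shell between a homogeneous interior and a vacuum exterior after the bounce. In classical general relativity, Smith \cite{Smith} has proved that a thin dust shell develops from smooth data. To our knowledge, no shock in the bouncing model has been shown to form from smooth data for a macroscopic star and to remain timelike.

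In this paper, we construct such shocks, using the junction condition of \cite{LQ} without modification. Their signature is controlled by the \textit{core mass} $\Mcore$, which we define as the mass that bounces no later than a time $4\zeta$ after the center. For the profiles specified in Section \ref{profiles}, we prove global existence and uniqueness of the shock. We then show that its maximal speed $\wmax$ relative to the adjacent dust obeys
\begin{equation}\label{main}
\frac{\nu}{40}<\wmax<\nu,\qquad \nu\equiv\left(\frac{3G\Mcore}{8\zeta}\right)^{1/3}.
\end{equation}
The shock is everywhere timelike exactly when $\wmax<1$.

A nearly homogeneous star bounces almost all at once, so that $\Mcore\simeq M_0$. This explains why the total mass appeared to be the relevant parameter. If instead the density falls off quadratically from the center, the bounce is spread over a macroscopic time and $\Mcore$ is tiny. For a family of such profiles with central density $\rho_0$, we obtain
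\begin{equation}\label{macro}
\wmax<3\chi\left(\frac{\rho_0}{\rho_c}\right)^{1/12},
\end{equation}
where $\chi^2$ measures the initial compactness and $\rho_c$ is the bounce density. At fixed shape and compactness, $\wmax$ tends to zero as the mass grows.

Section \ref{model} reviews the model and states our assumptions and results. Section \ref{construction} constructs the weak solution. Section \ref{properties} determines its signature, trapped regions and late-time behavior. Section \ref{implementation} verifies the assumptions for stars of arbitrarily large mass. Section \ref{conclusion} discusses the implications and the limitations.

\section{LQG collapse model}\label{model}
We work with the marginally bound Lema\^itre--Tolman--Bondi (LTB) sector of the symmetric bounce model. The metric is $\rmd s^2=-\rmd t^2+(\partial_xR)^2\rmd x^2+R^2\rmd\Omega^2$, and the areal radius satisfies
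\begin{equation}
\left(\frac{\partial_tR}{R}\right)^2=\frac{2GM}{R^3}\left(1-\frac{2G\zeta^2M}{R^3}\right),
\end{equation}
where $M(x)$ is the conserved mass inside the shell $x$. The general solution is \cite{GLSW,FHW}
\begin{equation}
R^3=2GM(x)\left[\zeta^2+\tfrac94\big(t-s(x)\big)^2\right].
\end{equation}
Here $s(x)$ is the bounce time, and we set $s=0$ at the center. When the initial mean density decreases strictly outward, $s$ increases from $0$ to $\infty$, and it can label the shells of both the star and its exterior. We introduce
\begin{equation}
\tau=\frac{3t}{2\zeta},\quad \sigma=\frac{3s}{2\zeta},\quad z=\tau-\sigma,\quad h(z)=\frac{2z}{1+z^2}.
\end{equation}
The radius and the velocity $v=\partial_tR$ of a shell become
\begin{equation}\label{Rv}
R^3=2G\zeta^2M(\sigma)(1+z^2),\qquad v=\frac{R\,h(z)}{2\zeta}.
\end{equation}
In these variables, $\Mcore=M(6)$. We also use $\ell=\ln(R^3/\zeta^3)$, whose derivatives are
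\begin{equation}\label{Delta}
\partial_\tau\ell=h(z),\qquad \Delta\equiv\partial_\sigma\ell=p(\sigma)-h(z),
\end{equation}
with $p\equiv M'/M$. The mean density and the dust density are
\begin{equation}\label{density}
\bar\rho=\frac{\rho_c}{1+z^2},\qquad \rho=\bar\rho\,\frac{p}{\Delta},\qquad \rho_c=\frac{3}{8\pi G\zeta^2}.
\end{equation}
Shells cross where $\Delta=0$. Initial data are given at some $\tau<0$, where $\Delta>0$ for all shells.

\subsection{Junction and jump conditions}
Wherever $\Delta>0$, we can use $r=R$ as a coordinate:
\begin{equation}
\rmd s^2=-\rmd t^2+(\rmd r-v\,\rmd t)^2+r^2\rmd\Omega^2 .
\end{equation}
This is the PG form with shift $N^x=-v$. Let two such regions meet at $r=r_s(t)$, and let $-$ and $+$ denote the inner and outer limits. The induced metrics have $g_{tt}=-1+(\rmd r_s/\rmd t-v_\pm)^2$. For $v_-\neq v_+$, they agree if and only if
\begin{equation}\label{jump}
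\frac{\rmd r_s}{\rmd t}=\frac{v_-+v_+}{2}.
\end{equation}
This is the Rankine--Hugoniot condition of the balance law for $N^x$ used in \cite{LQ}. It gives
\begin{equation}\label{gtt}
g_{tt}=-1+w^2,\qquad w=\frac{v_--v_+}{2}=\frac{r_s(h_--h_+)}{4\zeta},
\end{equation}
where $h_\pm=h(z_\pm)$. The quantity $w$ is the speed of the shock relative to the dust on either side.

\subsection{Admissible profiles and main result}\label{profiles}
We make two assumptions on the mass function.

\textbf{Condition (A):} $M$ is $C^1$ on $(0,\infty)$ and nondecreasing, with $M(0^+)=0$ and $0<M(\infty)=M_0<\infty$, and $\sqrt M$ is concave in $\sigma$.

Write $f=\sqrt M$, so that $p=2f'/f$. Concavity gives $f'\le f/\sigma$, and hence
\begin{equation}\label{concave}
p\le\frac2\sigma,\qquad \frac{M}{\sigma^2}\ \text{is nonincreasing}.
\end{equation}
Moreover, $p$ decreases continuously from $\infty$ to $0$, strictly so where it is positive. There is thus a unique $\sigma_1\le2$ with $p(\sigma_1)=1$. Since $h\le1$, shells with $\sigma<\sigma_1$ always have $\Delta>0$, in agreement with the criterion of \cite{FHW}. For $\sigma\ge\sigma_1$, define $Z(\sigma)\in[0,1]$ by $h(Z)=p$, and set
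\begin{equation}
T_1=\sigma+Z,\qquad T_2=\sigma+1/Z,
\end{equation}
with $T_2=\infty$ if $p=0$. Then $\Delta\le0$ exactly for $T_1\le\tau\le T_2$, with equality only at the endpoints.

\textbf{Condition (B):} There is a $\sigma_0>\sigma_1$ such that the crossing time $T_1$ strictly decreases on $[\sigma_1,\sigma_0]$ and strictly increases on $[\sigma_0,\infty)$.

This says that shell crossing starts at a single place. It does so at $\tau_0=T_1(\sigma_0)<T_1(\sigma_1)\le3$, that is, at a time $t_0<2\zeta$. Section \ref{implementation} verifies both conditions for explicit stars.

After $t_0$, the LTB solution has two regular sheets, one containing the center and one reaching infinity. By a \textit{shock solution} we mean a curve $r_s(t)$, continuous for $t\ge t_0$ and $C^1$ for $t>t_0$, such that the inner sheet fills $r<r_s$, the outer sheet fills $r>r_s$, and the two induced metrics agree.

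\textbf{Main result:} Assume (A) and (B), and let $r_b=(2G\zeta^2M_0)^{1/3}$. Then the following statements hold.
\begin{itemize}
\item[(i)] There is exactly one shock solution, and it exists for all $t\ge t_0$. For $t>t_0$, characteristics enter it from both sides, and no shells cross elsewhere.
\item[(ii)] The bounds (\ref{main}) hold. In particular, the shock is always timelike if $G\Mcore\le8\zeta/3$, and it has a spacelike segment if $G\Mcore\ge40^3\cdot8\zeta/3$.
\item[(iii)] If $G\Mcore\le8\zeta/3$, both sides of the shock are untrapped, and no symmetry sphere is anti-trapped.
\item[(iv)] At all times $r_s<(3/2)^{1/3}r_b$. As $t\to\infty$, $r_s\to r_b$ and the shock acquires the entire mass $M_0$.
\end{itemize}

\section{Analytical construction of the weak solution}\label{construction}
We construct the shock in the region where the two sheets overlap, as is usual for a shock emerging from a cusp (see \cite{Dafermos} for the general theory). The difficulty here is that $h$ is not monotone, so it is not evident that the inner sheet keeps overtaking the outer one. Condition (A) will guarantee this. A dot denotes $\rmd/\rmd\tau$.

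\subsection{Method of characteristics}
Fix $\tau>\tau_0$. By (B), the set $\{T_1\le\tau\}$ is a compact interval. Its right endpoint $\beta>\sigma_0$ satisfies $T_2(\beta)>T_1(\beta)=\tau$. Since $T_2$ strictly increases where it is finite, the set $\{\Delta\le0\}$ is an interval $[\alpha(\tau),\beta(\tau)]$ with $\alpha<\beta$, and $\Delta<0$ in its interior. Both endpoints are continuous in $\tau$ and tend to $\sigma_0$ as $\tau\to\tau_0$.

The inner sheet $\sigma\le\alpha$ covers $\ell\le B(\tau)\equiv\ell(\tau,\alpha)$, and the outer sheet $\sigma\ge\beta$ covers $\ell\ge A(\tau)\equiv\ell(\tau,\beta)$. On each sheet, $\ell$ strictly increases with $\sigma$. They overlap in the wedge
\begin{equation}
W=\{(\tau,\ell):\ \tau\ge\tau_0,\ A(\tau)\le\ell\le B(\tau)\},
\end{equation}
where $A<B$ except at the tip $\tau=\tau_0$. Each point of $W$ determines two labels $\sigma_\pm(\tau,\ell)$. They are continuous on $W$ and $C^1$ in its interior, where $\Delta_\pm>0$.

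The label $\beta(\tau)$ minimizes $\ell(\tau,\cdot)$ on $[\alpha,\infty)$. For nearby times, $A(\tau')-A(\tau)$ therefore lies between the values of $\ell(\tau',\sigma)-\ell(\tau,\sigma)$ at $\sigma=\beta(\tau')$ and $\sigma=\beta(\tau)$. The same reasoning applies to the maximum at $\alpha$, and we obtain
\begin{equation}\label{folds}
\dot A=h(\tau-\beta),\qquad \dot B=h(\tau-\alpha).
\end{equation}
On the outer sheet we also have
\begin{equation}\label{zless1}
z\le\tau-\beta=Z(\beta)<1 .
\end{equation}

\subsection{Ordering of the velocities}
Consider two shells $\sigma_-<\sigma_+$ with the same radius at the same time. Let $d=\sigma_+-\sigma_-=z_--z_+$ and $a(z)=\sqrt{1+z^2}$. Equality of the radii means
\begin{equation}\label{equalR}
f_-/f_+=a_+/a_- .
\end{equation}
The function $f$ is concave with $f'/f=p/2$, while $a$ is strictly convex with $a'/a=h/2$. Their tangent lines at $\sigma_+$ and $z_-$ give
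\begin{equation}
\frac{f_-}{f_+}\le1-\frac{p_+d}{2},\qquad \frac{a_+}{a_-}>1-\frac{h_-d}{2}.
\end{equation}
Combining these with (\ref{equalR}), we find
\begin{equation}\label{key}
p_+\le\frac{2}{a_-}\,\frac{a_--a_+}{z_--z_+}<h_- .
\end{equation}
Since $\Delta_\pm\ge0$ on $W$, it follows that
\begin{equation}\label{order}
h_+\le p_+<h_-\le p_-
\end{equation}
everywhere on $W$ except at the tip. In particular, $v_->v_+$ and $z_->0$. Because $f_-\le f_+$, (\ref{equalR}) also gives $|z_+|\le z_-$.

\subsection{Existence and uniqueness}
By (\ref{jump}) and (\ref{order}), a shock solution is precisely a curve $\ell_s(\tau)$ in $W$ that starts at the tip and solves
\begin{equation}\label{ode}
\dot\ell_s=F(\tau,\ell_s),\qquad F=\tfrac12(h_-+h_+).
\end{equation}
The function $F$ is continuous on $W$ and $C^1$ in its interior, and $|F|\le1$. Equations (\ref{folds}) and (\ref{order}) give $F>h_+=\dot A$ on the lower edge and $F<h_-=\dot B$ on the upper edge. A solution that starts in the interior thus stays there and exists for all later times.

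Take such solutions with starting points tending to the tip. They are uniformly Lipschitz, so a subsequence converges locally uniformly by the Arzel\`a--Ascoli theorem. The limit starts at the tip and solves the integral form of (\ref{ode}), which proves existence. No solution in $W$ that starts at the tip can touch an edge later. Otherwise $\ell_s-A$ or $B-\ell_s$ would have a positive derivative at a minimum.

Near the tip, $z_\pm$ are close to $Z(\sigma_0)\in[0,1)$, where $h'>0$. In that part of the interior of $W$,
\begin{equation}
\partial_\ell F=-\frac{h'(z_-)}{2\Delta_-}-\frac{h'(z_+)}{2\Delta_+}<0 .
\end{equation}
The distance between two solutions is therefore nonincreasing for a short time. It vanishes at $\tau_0$, so the solutions coincide during that time. They coincide afterwards because $F$ is $C^1$.

From now on, $\sigma_\pm$ and $z_\pm$ are evaluated on the shock. Differentiating $\ell_s=\ell(\tau,\sigma_\pm)$ yields
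\begin{equation}\label{labels}
\dot\sigma_\pm=\pm\frac{h_--h_+}{2\Delta_\pm}.
\end{equation}
The interval $[\sigma_-,\sigma_+]$ of absorbed shells grows monotonically and always contains $[\alpha,\beta]$. Every shell outside it has had $\Delta>0$ throughout its history. This proves (i).

\subsection{Confinement of the shock}
We call a shell \textit{free} if it is not in $(\sigma_-,\sigma_+)$. For $\tau\le\tau_0$, all shells are free. A free shell has $h(z)\le p\le2/\sigma$, and $zh(z)<2$ always holds. Hence
\begin{equation}\label{decay}
\tau\,h(z)=zh(z)+\sigma h(z)<4 .
\end{equation}

Next we bound $y\equiv-z_+=\sigma_+-\tau$, which measures how far the shock has advanced into matter that is still collapsing. We claim that for $\tau>\tau_0$,
\begin{equation}\label{barriers}
y<\frac{z_-}{2},\qquad y<\frac1{\sqrt2},\qquad \tau y<4 .
\end{equation}
At $\tau_0$ we have $y=-z_-\le0$, so all three hold at least non-strictly. It then suffices to show that the left side minus the right side has a negative derivative wherever it is nonnegative. In each case $y>0$ there, so $\Delta_+=p_++h(y)\ge h(y)$, and (\ref{labels}) gives
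\begin{equation}\label{ydot}
\dot y\le\frac12\left(\frac{h_-}{h(y)}-1\right).
\end{equation}
We treat the three inequalities in order:
\begin{itemize}
\item Suppose $y\ge z_-/2$. Since $y\le z_-$, we have $h_-/h(y)\le z_-/y\le2$, and so $\dot y\le1/2$. On the other hand, $\dot z_-=1-\dot\sigma_->1$.
\item Suppose $y\ge1/\sqrt2$. The first inequality gives $z_->y$ and $yz_->1$. Then $h_-<h(y)$, and so $\dot y<0$.
\item Suppose $\tau y\ge4$. By (\ref{decay}), $h_-<y$, so $h_-/h(y)<(1+y^2)/2<3/4$ and $\dot y<-1/8$. The derivative of $\tau y$ is then less than $y-\tau/8\le y-1/(2y)<0$.
\end{itemize}
This establishes (\ref{barriers}). None of its constants depend on the profile.

\section{Geometry of the shock}\label{properties}

\subsection{Signature of the shock surface}
\textbf{Upper bound:} Take any free shell with $z>0$. Set $y_*=\max(y,0)$, with $y_*=0$ before the shock forms, and let $\sigma_*=\tau+y_*$. The shell $\sigma_*$ is free and lies at or outside the radius $R$ of the given shell. By (\ref{concave}), $M(\sigma_*)\le\Mcore\max(1,\sigma_*/6)^2$. Since $1+y_*^2<3/2$,
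\begin{equation}\label{Rbound}
R^3<3G\zeta^2M(\sigma_*)\le(2\zeta\nu)^3\max(1,\sigma_*/6)^2 .
\end{equation}
The given shell has $h\le1$ and, by (\ref{decay}), $\sigma_*h<4+y_*<6$. Thus $h^3\max(1,\sigma_*/6)^2\le1$, and (\ref{Rv}) yields
\begin{equation}\label{vbound}
v<\nu\quad\text{for every free shell}.
\end{equation}
For shells with $z\le0$ this is trivial.

It remains to bound $v_+$ when it is negative, that is, when $y>0$. From (\ref{Rv}) and (\ref{concave}),
\begin{equation}
|v_+|^3\le\frac{16\nu^3}{3}\,\frac{y}{(1+y^2)^2}\,\max\left(y,\frac{y\sigma_+}{6}\right)^2 .
\end{equation}
By (\ref{barriers}), $y\sigma_+=\tau y+y^2<9/2$, so the maximum is less than $3/4$. Also, $y/(1+y^2)^2\le3\sqrt3/16<1/3$. We conclude that
\begin{equation}\label{vpm}
-\nu<v_+<v_-<\nu ,
\end{equation}
and hence $w<\nu$. The function $w$ vanishes at $t_0$ and, by Section \ref{late}, tends to zero as $t\to\infty$. Its maximum is therefore attained, and $\wmax<\nu$.

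\textbf{Lower bound:} Since $z_-$ starts below $1$ and $\dot z_->1$, there is a time at which $z_-=3$. At that time $h_+<h_-=3/5=h(1/3)$, so (\ref{zless1}) implies $z_+<1/3$. The chord slope of the convex function $a$ increases with $z_+$. Hence (\ref{key}) gives
\begin{equation}
h_+\le p_+<\frac{2}{\sqrt{10}}\,\frac{\sqrt{10}-\sqrt{10}/3}{3-1/3}=\frac12 ,
\end{equation}
so that $h_--h_+>1/10$. Furthermore, $\sigma_+>z_--z_+>8/3$, and (\ref{concave}) gives $M(\sigma_+)\ge(4/9)^2\Mcore$. Therefore
\begin{equation}
r_s^3\ge2G\zeta^2M(\sigma_+)\ge\frac{256}{243}\,\zeta^3\nu^3 .
\end{equation}
Inserting both estimates into (\ref{gtt}) gives $w>\nu/40$, which completes (ii).

\textbf{Dependence on the mass:} Multiplying $M(\sigma)$ by a constant only shifts $\ell$, and leaves $\sigma_\pm(\tau)$ unchanged. For a fixed function $M(\sigma)/M_0$, we thus have exactly
\begin{equation}\label{scaling}
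\max_t g_{tt}=-1+(M_0/M_*)^{2/3},
\end{equation}
where $M_*$ depends on that function. More generally, $\Mcore\le M_0$ shows that $\max g_{tt}$ grows at most as $M_0^{2/3}$. The linear trend fitted in \cite{LQ} cannot persist within our class.

For a nearly homogeneous star, $\Mcore\simeq M_0$. Our sufficient condition $G\Mcore\le8\zeta/3$ is then within a factor of two of the threshold $GM_0\simeq5.3\,\zeta$ found in \cite{LQ}.\footnote{This is only a comparison. The step profile of \cite{LQ} has an exponentially small slope at $r=0$, so it violates (A) near the center.}

\subsection{Late-time behavior}\label{late}
Applying the first inequality of (\ref{Rbound}) to the shell $\sigma_-$ gives $r_s^3<\frac32r_b^3$. If $z_+<0$, then $|z_+|<4/\tau$. If $z_+\ge0$, then $z_+<1$ and, for $\tau>1$, $h_+\le p_+<2/(\tau-1)$. Hence $z_+\to0$ and $\sigma_+\to\infty$, which implies $M(\sigma_+)\to M_0$ and $r_s\to r_b$. Since $0<\sigma_-<\sigma_0$, we also have $z_-/\tau\to1$. It follows that $w\to0$ and, by (\ref{equalR}),
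\begin{equation}
M(\sigma_-)\sim\frac{M_0}{\tau^2}=\frac{4\zeta^2M_0}{9t^2}.
\end{equation}
The mass $M(\sigma_+)-M(\sigma_-)$ carried by the shock tends to $M_0$. This proves (iv).

For a star of compact support, $p_+=0$ at late times. Then $\Delta_+>0$ forces $y>0$, and (\ref{ydot}) is an equality. Using $\tau h_-\to2$ and $y\to0$, we find for $\eta=\tau y$ that
\begin{equation}
\dot\eta=y+\frac\tau2\left(\frac{1+o(1)}{\eta}-1\right).
\end{equation}
For any $\delta\in(0,1)$ and large $\tau$, this is below $-1$ when $\eta\ge1+\delta$ and above $1$ when $\eta\le1-\delta$. Thus $\eta\to1$, and
\begin{equation}
r_s-r_b\sim\frac{4\zeta^2r_b}{27t^2},\qquad w\sim\frac{2r_b}{3t}.
\end{equation}
These rates depend on the star only through $M_0$.

\subsection{Trapped and anti-trapped regions}
In PG coordinates, $g^{\mu\nu}\partial_\mu r\,\partial_\nu r=1-v^2$. A sphere is trapped if $v<-1$ and anti-trapped if $v>1$. For $\nu\le1$, (\ref{vbound}) excludes anti-trapped spheres, and (\ref{vpm}) shows that both sides of the shock are untrapped. This proves (iii).

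A trapped region nevertheless forms outside the shock. The sphere $r=4^{1/3}r_b$ lies on the outer sheet for all $t>t_0$. The mass inside it tends to $M_0$, so (\ref{Rv}) and (\ref{zless1}) give $z\to-\sqrt3$ there, and
\begin{equation}
v^3\to-\frac{M_0}{M_c},\qquad M_c=\frac{8\zeta}{3\sqrt3\,G}.
\end{equation}
Here $M_c$ is the minimal black hole mass of the model \cite{GLSW}. For $M_0>M_c$, this sphere is trapped at all sufficiently late times.

\section{Implementation for macroscopic stars}\label{implementation}
We now show that (A), (B) and $\nu\ll1$ hold together for stars of arbitrarily large mass. To check (B), we use
\begin{equation}\label{T1prime}
T_1'=1+\frac{p'}{h'(Z)} .
\end{equation}
Where $p>0$, the denominator strictly increases with $\sigma$, starting from zero at $\sigma_1$. On any interval beginning at $\sigma_1$ on which $p$ is smooth, positive and convex, $T_1'$ therefore strictly increases from $-\infty$.

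\subsection{An explicit family}
For any $M_0>0$ and any duration $t_*>0$, consider
\begin{equation}\label{family}
M=M_0\left(1-e^{-s/t_*}\right)^{3/2}.
\end{equation}
On an initial slice, $R^2$ is analytic in $\sigma$ with nonzero derivative at $\sigma=0$. By (\ref{density}), $\bar\rho$ is then analytic in $r^2$, so the data are smooth at the center as well as elsewhere. The limit $t_*\to0$ is a homogeneous ball with a sharp edge.

Condition (A) holds because $M^{2/3}$, and hence $\sqrt M$, is concave. With $\kappa=2\zeta/(3t_*)$, the function $p=\frac32\kappa/(e^{\kappa\sigma}-1)$ is convex. Thus $T_1'$ strictly increases from $-\infty$, and it changes sign because $T_1\to\infty$. This is (B). Finally, $\Mcore<M_0(4\zeta/t_*)^{3/2}$, and (\ref{main}) gives
\begin{equation}
\wmax<\left(\frac{9G^2M_0^2\,\zeta}{t_*^3}\right)^{1/6}.
\end{equation}

For every mass, the shock is thus timelike once $t_*\ge(9G^2M_0^2\zeta)^{1/3}$. For one solar mass and $\zeta=10^{-35}\,\mathrm m$, this duration is about $2\times10^{-18}\,\mathrm s$. If the bounce is spread over the gravitational time $t_*=GM_0$, the same star has $\wmax<10^{-6}$.

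\subsection{Log-concave density profiles}
We next prescribe the initial density directly:
\begin{equation}
\rho=\rho_0\,g(u),\qquad u=r^2/\lambda^2 .
\end{equation}
We assume that $g\ge0$ is log-concave, locally Lipschitz on $[0,\infty)$ and smooth near $0$, with $g(0)=1$, $g'(0)=-1$ and $ug'(u)$ bounded. Examples are the Gaussian $e^{-u}$ and the compactly supported profiles $\max(1-u/n,0)^n$ with $n\ge1$. We define
\begin{equation}
\varepsilon^2=\frac{\rho_0}{\rho_c}\le\frac12,\qquad \chi^2=\frac{8\pi G\rho_0\lambda^2}{3}=\frac{\varepsilon^2\lambda^2}{\zeta^2}.
\end{equation}
We will show that (A), (B) and (\ref{macro}) hold whenever $\varepsilon$ is below a positive constant depending only on $g$.

The mean density is $\rho_0\bar g$, where
\begin{equation}
\bar g(u)=3\int_0^1\xi^2g(\xi^2u)\,\rmd\xi=1-\tfrac35u+\mathcal O(u^2)
\end{equation}
strictly decreases to zero. Let $Q=(1/\bar g-\varepsilon^2)^{1/2}$. By (\ref{density}), $z=-Q/\varepsilon$ on the initial slice, and
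\begin{equation}\label{Sp}
S\equiv\varepsilon\sigma=Q-\sqrt{1-\varepsilon^2},\qquad p=\frac{h(Q/\varepsilon)}{\bar g/g-1},
\end{equation}
with $p=0$ where $g=0$. In particular, $p$ is continuous.

\textbf{Verification of (A):} The mass is finite because $g\le e^{-u}$. Inside the star, $\phi=-\ln g$ is convex and increasing, and
\begin{equation}
\begin{aligned}
\frac{\bar g/g-1}{u}&=3\int_0^1\xi^2\,\frac{e^{u\psi}-1}{u}\,\rmd\xi,\\
\psi&=\int_{\xi^2}^1\phi'(ku)\,\rmd k .
\end{aligned}
\end{equation}
Since $\psi$ is nonnegative and nondecreasing in $u$, the left side of the first line is nondecreasing. Now
\begin{equation}
\frac{\rmd M^{2/3}}{\rmd\sigma}=\frac23\,pM^{2/3}\propto h(Q/\varepsilon)\;\bar g^{2/3}\;\frac{u}{\bar g/g-1}.
\end{equation}
All three factors are nonincreasing, the first because $Q/\varepsilon\ge1$. Outside the star the derivative vanishes. Hence $M^{2/3}$ is concave, and so is $\sqrt M$.

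\textbf{Verification of (B):} Let $P=\rmd\ln M/\rmd S=p/\varepsilon$. Near the center, $S$ is a smooth function of $(u,\varepsilon^2)$, with $\partial_uS\ge3/10$ at $u=0$. Thus $P-3/(2S)$ is smooth in $(S,\varepsilon^2)$, and $\rmd^2P/\rmd S^2=3/S^3+\mathcal O(1)$ uniformly in $\varepsilon$. There is therefore an $S_1>0$, independent of $\varepsilon$, such that $p$ is smooth, positive and convex for $S\le S_1$.

For $S\ge S_1$, put $\gamma=g/\bar g$. This ratio is nonincreasing in $u$, and $u$ is bounded away from zero. Hence $1-\gamma$ has a positive lower bound independent of $\varepsilon$. From (\ref{Sp}) and $\rmd\bar g/\rmd\ln r^3=g-\bar g$, we find
\begin{equation}
P=\frac{2Qg}{1-\gamma},\qquad \frac{\rmd S}{\rmd\ln r^3}=\frac{1-\gamma}{2Q\bar g},
\end{equation}
and therefore, almost everywhere,
\begin{equation}
\frac{\rmd P}{\rmd S}=\frac{2g}{1-\gamma}+4Q^2\bar g\;\frac{\frac23ug'+g\gamma(1-\gamma)}{(1-\gamma)^3}.
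\end{equation}
This is uniformly bounded, since $Q^2\bar g\le1$. Thus $p'=\mathcal O(\varepsilon^2)$ and $p\le2\varepsilon/S_1$ throughout $S\ge S_1$. For small $\varepsilon$, we have $\sigma_1<S_1/\varepsilon$, and (\ref{T1prime}) is positive on $\sigma\ge S_1/\varepsilon$. On $(\sigma_1,S_1/\varepsilon]$, it strictly increases from $-\infty$. It therefore changes sign exactly once, which is (B).

\textbf{Speed of the shock:} The concave function $M^{2/3}$ lies below its tangent at $\sigma=0$. Using $\partial_uS\ge3/10$ there and setting $\sigma=6$, we obtain
\begin{equation}\label{corebound}
\Mcore\le\frac{4\pi}{3}\rho_0\lambda^3\,(20\,\varepsilon)^{3/2}.
\end{equation}
It follows that
\begin{equation}
\nu^3\le\frac{3}{16}\,20^{3/2}\chi^3\varepsilon^{1/2}<27\chi^3\varepsilon^{1/2},
\end{equation}
which proves (\ref{macro}).

At fixed $g$ and $\chi$, we have $M_0\propto\lambda\propto1/\varepsilon$. The core $S\le6\varepsilon$ shrinks to the center as $\varepsilon\to0$, so the ratio of the two sides of (\ref{corebound}) tends to one. The two bounds in (\ref{main}) then give, for all sufficiently large $M_0$,
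\begin{equation}
c_1\left(\frac{\zeta}{GM_0}\right)^{1/6}<\wmax<c_2\left(\frac{\zeta}{GM_0}\right)^{1/6},
\end{equation}
with positive constants depending only on $g$ and $\chi$. This does not conflict with (\ref{scaling}). There the bounce times were held fixed, whereas here they grow with the size of the star.

\section{Conclusion and Discussion}\label{conclusion}
In this work, we have solved the shock problem posed in \cite{LQ} for all marginally bound profiles satisfying (A) and (B). The shock exists globally, is unique, and absorbs the star while settling at the bounce radius. Its maximal speed is determined, up to a universal factor, by the mass that bounces within a few Planck times of the center. For the centrally peaked stars of Section \ref{implementation}, this gives a timelike shock at arbitrarily large total mass, without evaporation or tunneling. In contrast to \cite{Fazzini2,BF}, the thin shell is generated by the evolution of regular initial data, and the dust time stays continuous across it.

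As in \cite{LQ}, the junction is fixed by continuity alone. We have not imposed a condition on the second fundamental form, and we do not claim that the surface layer is pressureless. Our solutions therefore do not contradict the finding that a pressureless shell requires a discontinuous PG time \cite{FM}, or that it is incompatible with a global PG gauge \cite{QZ}. What they show is that a continuous dust time does not force superluminal motion at large mass. For a massive homogeneous core the objection remains valid, and our lower bound proves it within the class considered.

Several limitations should be noted. The constants in (\ref{main}) are not optimal, and for $1<\nu<40$ they do not decide the signature. By (\ref{Rbound}) and $\tau_0<3$, the shock is born at a radius below $2\nu\zeta$, which is sub-Planckian when $\nu\ll1$. Our statements hold exactly for the effective equations, but the validity of those equations at that stage is a separate question. We have also not determined whether the birth of the shock is visible from infinity. Natural extensions are profiles with several merging shocks, collapse that is not marginally bound, and the asymmetric bounce studied in \cite{FGR}.

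\end{document}
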